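\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Sharp bounds for irreducible control]{A criterion and sharp bounds
for irreducible control in matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study factorisations in a connected complex matrix group $G$ of
dimension $n$, with factors taken from prescribed irreducible
subvarieties. Draisma showed that if some product of these subvarieties
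maps birationally to $G$, then $n+2$ repetitions of it make all varieties
of factorisations irreducible. We replace birationality by a necessary
and sufficient condition on fundamental groups, and we count the
irreducible components when that condition fails. We also find the
optimal number of repetitions for every $n \geq 3$: it is $2n+1$ if the
factors merely generate $G$, and $\lfloor (2n+4)/3 \rfloor$ if their
product is dominant or birational. Finally, we answer a question of
Draisma: the shortest sequence of one-parameter subgroups with
irreducible varieties of factorisations has length $n$ if $G$ is
solvable, and $n+1$ otherwise.
\end{abstract}

\maketitle

\section{Two motivating examples} \label{sec:Motivating}

\subsection{Sums of points on a cubic curve} \label{ssec:Cubic}

In the additive group $\CC^2$, consider the curve $X=\{(t,t^3) \mid t
\in \CC\}$. Writing a target $(\alpha,\beta)$ as a sum of $k$ points of
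$X$ amounts to solving
\[ t_1+\cdots+t_k=\alpha, \qquad t_1^3+\cdots+t_k^3=\beta. \]
For $k=4$ and $\alpha=\beta=0$, eliminating $t_4$ leaves
\[ (t_1+t_2)(t_1+t_3)(t_2+t_3)=0, \]
so the solution set consists of three planes. They record the three ways
in which four summands can cancel in pairs.

Draisma \cite{Draisma22} proved that such reducibility disappears for
long products, provided that some product map is birational. Here none
is: the sum map $X^k \to \CC^2$ is invariant under swapping the summands
if $k=2$, and the dimensions differ if $k \neq 2$. Nevertheless, it will
follow from our main theorem that all solution sets are irreducible for
$k \geq 5$. In any group of dimension $n$, cancellation in pairs can
produce extra components with $2n$ factors, and we will see that with
$2n+1$ factors only a topological obstruction remains.

\subsection{The LU-decomposition with one extra parameter}
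\label{ssec:Wronski}

Let $N$ be the $m \times m$-matrix with ones directly above the diagonal
and zeroes elsewhere, and let $g \in \GL_m(\CC)$. The first row of
$\exp(tN)g$ consists of the linearly independent polynomials
\[ p_j(t)=\sum_{i=1}^m g_{ij} \frac{t^{i-1}}{(i-1)!}, \qquad
j=1,\ldots,m, \]
and each further row is the derivative of the one above it. So the
leading principal minors of $\exp(tN)g$ are the Wronskians of
$p_1,\ldots,p_r$ for $r=1,\ldots,m$, and these are nonzero polynomials.
Hence for all but finitely many $t$ there is a unique factorisation
\[ g=\exp(-tN) \cdot \ell \cdot b \]
with $\ell$ lower unitriangular and $b$ upper triangular. The
factorisations of $g$ thus form a nonempty open subset of a line. This
uses $m^2+1$ parameters, whereas the ULU-decomposition of
\cite{Draisma22} uses $m^2+\binom{m}{2}$. Theorem~\ref{thm:Any} shows
that one extra parameter suffices in every connected matrix group.

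\subsection*{Organisation}
Section~\ref{sec:Intro} contains the definitions, the results, and a
comparison with earlier work. Section~\ref{sec:Proofs} proves the main
result, Theorem~\ref{thm:Main}, and the criterion that follows from it.
In Section~\ref{sec:Examples} we apply these to subgroups, construct the
examples that make our bounds optimal, and prove Theorem~\ref{thm:Any}.

\section{Introduction and results} \label{sec:Intro}

Throughout, $G$ is a connected linear algebraic group over $\CC$ of
dimension $n \geq 1$, and $(X_a)_{a \in A}$ is a collection of
irreducible subvarieties of $G$ passing through $1$. Irreducible sets are
nonempty by convention. Homotopy groups are taken in the Euclidean
topology, and closures in the Zariski topology. To a word $w=w_1 \ldots
w_l$ in the alphabet $A$ we attach
\[ \mu_w: X_w:=X_{w_1} \times \cdots \times X_{w_l} \to G, \qquad
(x_1,\ldots,x_l) \mapsto x_1 \cdots x_l. \]
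Except for the first one, the following notions come from
\cite{Draisma22}.

\begin{de}
The word $w$ is {\em generating} if no proper closed subgroup of $G$
contains all $X_{w_i}$. It is {\em dominant} or {\em birational} if
$\mu_w$ is, and it is {\em irreducible} if $\mu_w^{-1}(Y)$ is irreducible
for every irreducible closed $Y \subseteq G$. The collection has the {\em
irreducible control property} if, for some word $u$, all concatenations
$sut$ with arbitrary words $s,t$ are irreducible.
\end{de}

Birational words and irreducible words are dominant, and dominant words
are generating. Since $1 \in X_a$ for all $a$, a word stays dominant or
generating when letters are added to it.

The group $\pi_1(G)$ is abelian and finitely generated. Multiplication
and inversion in $G$ induce addition and negation on it, and translations
act trivially, so we may ignore base points.

\begin{de}
For an irreducible subvariety $X \subseteq G$ with smooth locus $X^\sm$,
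let $\Lambda(X)$ be the image of $\pi_1(X^\sm)$ in $\pi_1(G)$. For a word
$w$ we set $\Lambda_w:=\Lambda(X_{w_1})+\cdots+\Lambda(X_{w_l})$. This is
the image of $\pi_1(X_w^\sm)$ under $\mu_w$.
\end{de}

\begin{thm} \label{thm:Main}
Let $w$ be a word that contains a concatenation $u_1 \cdots u_k$ of words
as a consecutive sub-word. Assume one of the following:
\begin{enumerate}
\item[(a)] every $u_i$ is generating, and $k \geq 2n+1$;
\item[(b)] every $u_i$ is dominant, $k \geq 3$, and $k>(2n+1)/3$;
\item[(c)] every $u_i$ is dominant, every $X_a$ is a subgroup, $k \geq
3$, and $k>(n+1)/2$.
\end{enumerate}
Then for every irreducible closed $Y \subseteq G$ the variety
$\mu_w^{-1}(Y)$ has exactly
\[ [\,\pi_1(G) : \Lambda_w+\Lambda(Y)\,] \]
irreducible components, all of dimension $\dim X_w+\dim Y-n$. In
particular, $w$ is irreducible if and only if $\Lambda_w=\pi_1(G)$.
\end{thm}

\begin{cor} \label{cor:Criterion}
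The following are equivalent:
\begin{enumerate}
\item $(X_a)_{a \in A}$ has the irreducible control property;
\item some word is irreducible;
\item no proper closed subgroup contains all $X_a$, and $\sum_{a \in A}
\Lambda(X_a)=\pi_1(G)$.
\end{enumerate}
\end{cor}

A birational word $u$ satisfies $\Lambda_u=\pi_1(G)$; see
Lemma~\ref{lm:Pi1}. So case (b) contains the main theorem of
\cite{Draisma22}, and for $n \geq 3$ it lowers the number of copies of
$u$ used there from $n+2$ to $\lfloor (2n+4)/3 \rfloor$. None of our
three bounds can be lowered further.

\begin{thm} \label{thm:Sharp}
\
\begin{enumerate}
\item[(a)] Every $G$ with $n \geq 2$ contains a closed irreducible curve
$X_a=X_a^{-1}$ through $1$ such that the one-letter word $u=a$ is
generating, $\Lambda_u=\pi_1(G)$, and $u^{2n}$ is not irreducible.
\item[(b)] For every $n \geq 3$ there are a group $G$ of dimension $n$
and a birational word $u$ in closed subvarieties of $G$ such that $u^k$
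is not irreducible for $k=\lfloor (2n+1)/3 \rfloor$.
\item[(c)] For every $n \geq 3$ there are a group $G$ of dimension $n$
and a birational word $u$ in closed subgroups of $G$ such that $u^k$ is
not irreducible for $k=\lfloor (n+1)/2 \rfloor$.
\end{enumerate}
\end{thm}

Thus the bound in (a) is optimal for each individual group, while those
in (b) and (c) are optimal as functions of $n$.

In \cite{Draisma22} it is also shown that $G$ has an irreducible word of
length less than $1.5n$ in one-parameter subgroups, that is, in closed
connected subgroups of dimension one. It is asked there whether the
factor $1.5$ is optimal, and whether length $n$ might be attainable. Our
last theorem settles this for every $G$.

\begin{thm} \label{thm:Any}
The minimal length of an irreducible word in one-parameter subgroups of
$G$ is $n$ if $G$ is solvable, and $n+1$ otherwise. More precisely, there
are one-parameter subgroups $X_1,\ldots,X_n$ such that $sut$ is
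irreducible for all words $s,t$, where $u=(1,2,\ldots,n)$ if $G$ is
solvable and $u=(1,2,\ldots,n,1)$ if it is not.
\end{thm}

\begin{re}
Apart from \cite{Draisma22}, the closest work concerns convolutions
$(x,y) \mapsto f(x)f'(y)$ of morphisms into $G$. Glazer and Hendel
\cite{Glazer21} show that a convolution of $n$ dominant morphisms from
smooth irreducible varieties is flat, that a convolution of $n+2$ of them
has normal fibres, and that these numbers are tight for arbitrary
morphisms. For simply connected $G$, Hrushovski proved that a convolution
of two dominant morphisms has a geometrically irreducible generic fibre;
see Breuillard and Glazer \cite[Theorem 8.2]{Breuillard25}, and
\cite{Larsen09,Larsen19} for the earlier case of word maps. Using this
theorem in place of birationality, one can treat simply connected groups
with about $n$ dominant words, hence with about $n^2$ generating ones. A
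recent application of this kind is \cite[\S4.3]{Khanh26}.

In \S\ref{ssec:Count} we follow Larsen and Shalev \cite[Theorem
3.3]{Larsen09} in viewing a fibre as a fibre product over $G$ and in
moving branch divisors around; Koll\'ar \cite{Kollar14} has related
arguments for families of curves. The optimal bounds rest on the
dimension count in \S\ref{ssec:Degenerate}.
\end{re}

\begin{re}
The proof of case (a) of Theorem~\ref{thm:Main} never uses that the maps
$X_a \to G$ are injective. It therefore also counts the components of the
fibres of a convolution of $2n+1$ morphisms from irreducible varieties,
each of whose images contains $1$ and lies in no proper closed subgroup.
For $G=\CC$ this is the classical fact that the surface
$f_1(x)+f_2(y)+f_3(z)=0$ is irreducible for nonconstant polynomials
$f_i$, due to Ehrenfeucht and Pe{\l}czy\'nski; see \cite{Schinzel00}.
Cases (b) and (c) do use injectivity, which is why they can get below the
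bounds of \cite{Glazer21}.
\end{re}

\section{Proofs} \label{sec:Proofs}

We first count the components of a fibre on which a suitable partial
product sweeps out a dense subset of $G$. Then we show that for long
words there are no other components.

\begin{lm} \label{lm:Growth}
Let $u$ be generating, put $I:=\im \mu_u$, and let $Z \subsetneq G$ be
closed and irreducible. Then $\overline{ZI}$ and $\overline{ZI^{-1}}$ are
irreducible of dimension greater than $\dim Z$. In particular, a
concatenation of $n$ generating words is dominant.
\end{lm}

\begin{proof}
Both sets are irreducible and contain $Z$. If one of them equals $Z$,
then $Zh \subseteq Z$ for all $h \in I$, or for all $h \in I^{-1}$, and
these inclusions are equalities for dimension reasons. So the closed
subgroup $\{h \in G \mid Zh=Z\}$ contains $I$, hence contains $X_a$ for
each letter $a$ of $u$, and hence equals $G$. This contradicts $Z \neq
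G$.
\end{proof}

\begin{lm} \label{lm:Pi1}
A dominant morphism $f:X \to V$ of smooth irreducible varieties with
irreducible general fibre induces a surjection $\pi_1(X) \to \pi_1(V)$.
In particular, $\Lambda_w=\pi_1(G)$ if $w$ is birational or irreducible.
\end{lm}

\begin{proof}
This is standard. Over some dense Zariski-open $O \subseteq V$ the map
$f$ is a topological fibre bundle \cite[Corollaire 5.1]{Verdier76} with
connected fibre, so $\pi_1(f^{-1}(O)) \to \pi_1(O)$ is onto. As $V$ is
smooth, $\pi_1(O) \to \pi_1(V)$ is onto as well. For the last statement,
restrict $\mu_w$ to $X_w^\sm$.
\end{proof}

\subsection{Counting the dominant components} \label{ssec:Count}

Put $K:=\CC(G)$. For a dominant word $v$, let $L_v$ be the algebraic
closure of $K$ in $\CC(X_v)$, which is a finite extension of $K$. Let
$p_v:V_v \to G$ be the normalisation of $G$ in $L_v$. Since $X_v^\sm$ is
normal, $\mu_v$ factors on it as
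\[ X_v^\sm \xrightarrow{\ \nu_v\ } V_v \xrightarrow{\ p_v\ } G. \]
The map $\nu_v$ is dominant, and its general fibre is irreducible because
$L_v$ is algebraically closed in $\CC(X_v)$.

\begin{prop} \label{prop:Etale}
Let $v=v_0u$ with $v_0$ dominant and $u$ generating. Then $p_v$ is
\'etale, and it is the covering of $G$ that corresponds to the subgroup
$\Lambda_v \subseteq \pi_1(G)$.
\end{prop}

\begin{proof}
Let $\Delta \subsetneq G$ be the closed set over which $p_{v_0}$ is not
\'etale. Suppose that $p_v$ ramifies along a prime divisor of $V_v$, and
let $D \subseteq G$ be the image of that divisor.

Fix $x \in X_u^\sm$, put $h:=\mu_u(x)$, and define $p':V_v \to G$ by
$p'(z):=p_v(z)h^{-1}$. The morphism $\nu_v(\cdot,x):X_{v_0}^\sm \to V_v$
composed with $p'$ equals $\mu_{v_0}$. Since $\mu_{v_0}$ is dominant and
$V_v$ is irreducible of dimension $n$, the morphism $\nu_v(\cdot,x)$ is
dominant. It thus embeds $\CC(V_v)$, regarded as a finite extension of
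$K$ via $p'$, into $\CC(X_{v_0})$, and the image lies in $L_{v_0}$. Hence
$p_{v_0}=p' \circ q$ for a finite surjective morphism $q:V_{v_0} \to
V_v$. Now $p'$ ramifies over $Dh^{-1}$, and ramification indices are
multiplicative, so $Dh^{-1} \subseteq \Delta$.

This holds for all $x \in X_u^\sm$, so by density $D \cdot (\im
\mu_u)^{-1} \subseteq \Delta$. But $\dim D=n-1$, so the left-hand side is
dense in $G$ by Lemma~\ref{lm:Growth}, a contradiction. Therefore $p_v$
is unramified in codimension one. As $V_v$ is normal and $G$ is smooth,
purity of the branch locus \cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA1}
shows that $p_v$ is \'etale. In particular $V_v$ is smooth, and
Lemma~\ref{lm:Pi1} applied to $\nu_v$ gives
$(p_v)_*\pi_1(V_v)=\Lambda_v$.
\end{proof}

\begin{prop} \label{prop:Count}
Let $v,v'$ be dominant words and let $g \in G$. Let $\mathcal{C}$ be the
set of irreducible components of $\mu_{vv'}^{-1}(g) \subseteq X_v \times
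X_{v'}$ on which $(x,x') \mapsto \mu_v(x)$ is dominant.
\begin{enumerate}
\item The set $\mathcal{C}$ is nonempty, and its members have codimension
$n$ in $X_{vv'}$.
\item If $v$ is as in Proposition~\ref{prop:Etale}, then
$|\mathcal{C}|=[\pi_1(G):\Lambda_{vv'}]$.
\end{enumerate}
\end{prop}

\begin{proof}
The fibre is the fibre product $X_v \times_G X_{v'}$ with respect to
$\mu_v$ and the dominant map $\psi:x' \mapsto g\mu_{v'}(x')^{-1}$. The
members of $\mathcal{C}$ correspond to the components of the generic
fibre of $X_v \times_G X_{v'} \to G$. This generic fibre is a product of
two integral $K$-varieties, of dimensions $\dim X_v-n$ and $\dim
X_{v'}-n$, with function fields $E:=\CC(X_v)$ and $E':=\CC(X_{v'})$. So
it is nonempty and of pure dimension $\dim X_{vv'}-2n$, which proves (1).
Moreover, its components correspond to the minimal primes of
\[ E \otimes_K E' = E \otimes_{L_v} (L_v \otimes_K E'). \]
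Write $L_v \otimes_K E'$ as a product of fields $M_1 \times \cdots \times
M_r$. Since $L_v$ is algebraically closed in $E$ and has characteristic
zero, each $E \otimes_{L_v} M_j$ is a domain. Hence $|\mathcal{C}|=r$.

In the situation of (2), $V_v \times_G X_{v'}^\sm$ is a finite \'etale
cover of $X_{v'}^\sm$ whose ring of rational functions is $L_v \otimes_K
E'$. So $r$ is its number of connected components. By
Proposition~\ref{prop:Etale}, this is the number of orbits of
$\psi_*\pi_1(X_{v'}^\sm)=\Lambda_{v'}$ on $\pi_1(G)/\Lambda_v$, which is
$[\pi_1(G):\Lambda_v+\Lambda_{v'}]$.
\end{proof}

\subsection{Excluding degenerate components} \label{ssec:Degenerate}

In this subsection $w=u_1 \cdots u_k$ is a concatenation of arbitrary
words, and $F$ is an irreducible component of a fibre $\mu_w^{-1}(g)$.
Let $c$ be the codimension of $F$ in $X_w$. By the theorem on fibre
dimensions, $c \leq n$.

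For morphisms $\alpha,\beta$ defined on $F$, let $\delta(\alpha)$ be the
dimension of $\overline{\alpha(F)}$, and put $\delta(\alpha \mid
\beta):=\delta(\alpha,\beta)-\delta(\beta)$. In terms of subfields of
$\CC(F)$, the latter is the transcendence degree of $\CC(\alpha,\beta)$
over $\CC(\beta)$. Therefore
\begin{equation} \label{eq:Rules}
\begin{aligned}
\delta(\alpha,\alpha' \mid \beta)&=\delta(\alpha \mid \beta)
+\delta(\alpha' \mid \alpha,\beta), \\
\delta(\alpha \mid \beta) &\leq \delta(\alpha \mid \gamma)
\quad \text{if $\gamma$ factors through $\beta$.}
\end{aligned}
\end{equation}

Let $x_i:F \to X_{u_i}$ be the projections, and consider the partial
products
\[ s_i:=\mu_{u_1}(x_1) \cdots \mu_{u_i}(x_i):F \to G, \qquad
Z_i:=\overline{s_i(F)}, \qquad d_i:=\dim Z_i. \]
Here $Z_0=\{1\}$ and $Z_k=\{g\}$, so $d_0=d_k=0$. We call $F$ {\em
degenerate} if $d_i<n$ for all $i$. The {\em forward} and {\em backward
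defects} of $u_i$ are the nonnegative integers
\[ e_i:=\dim X_{u_i}-\delta(x_i \mid s_{i-1}), \qquad
e'_i:=\dim X_{u_i}-\delta(x_i \mid s_i). \]
If $e_i=0$, then $(s_{i-1},x_i):F \to Z_{i-1} \times X_{u_i}$ is
dominant. Likewise, if $e_i'=0$, then $(s_i,x_i):F \to Z_i \times
X_{u_i}$ is dominant. Writing $I_i:=\im \mu_{u_i}$, we obtain
\begin{equation} \label{eq:Zero}
e_i=0 \ \Longrightarrow\ Z_i=\overline{Z_{i-1}I_i}, \qquad
e'_i=0 \ \Longrightarrow\ Z_{i-1}=\overline{Z_iI_i^{-1}}.
\end{equation}
The pairs $(s_{i-1},x_i)$ and $(s_i,x_i)$ determine each other, so
\begin{equation} \label{eq:Balance}
d_{i-1}-e_i=d_i-e'_i.
\end{equation}

\begin{lm} \label{lm:Budget}
For each $j=0,\ldots,k$ we have
\[ \sum_{i \leq j} e_i + d_j + \sum_{i>j} e'_i \ \leq\ c \ \leq\ n. \]
\end{lm}

\begin{proof}
Summing \eqref{eq:Balance} over $i>j$ shows that the left-hand side
equals $\sum_i e_i$. By \eqref{eq:Rules},
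\[ \dim F=\sum_i \delta(x_i \mid x_1,\ldots,x_{i-1}) \leq \sum_i
\delta(x_i \mid s_{i-1})=\dim X_w-\sum_i e_i. \qedhere \]
\end{proof}

\begin{lm} \label{lm:Cut}
Suppose that $F$ is not degenerate, and that both $u_1 \cdots u_m$ and
$u_{m+1} \cdots u_k$ are dominant. Then $Z_m=G$.
\end{lm}

\begin{proof}
Choose $j$ with $d_j=n$. By Lemma~\ref{lm:Budget}, $e_i=0$ for $i \leq j$
and $e'_i=0$ for $i>j$. So \eqref{eq:Zero} gives $Z_m=\overline{I_1
\cdots I_m}=G$ if $m \leq j$, and $Z_m=\overline{gI_k^{-1} \cdots
I_{m+1}^{-1}}=G$ if $m>j$.
\end{proof}

The next lemma is the source of the constants $2/3$ and $1/2$ in
Theorem~\ref{thm:Main}.

\begin{lm} \label{lm:DefectOne}
Suppose that $u_i$ is dominant, that $e_i=1$, and that $d:=d_i<n$. Then
$n \leq 3d+1$ or $n=2$. If all letters of $u_i$ stand for subgroups, then
$n \leq 2d+1$.
\end{lm}

\begin{proof}
Refine the decomposition of $w$ by cutting $u_i=a_1 \ldots a_l$ into its
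letters. Write $x_i=(y_1,\ldots,y_l)$ and $t_r:=s_{i-1}y_1 \cdots y_r$,
and let $\epsilon_r,\epsilon'_r$ be the forward and backward defects of
$a_r$. By \eqref{eq:Rules} we have $\delta(x_i \mid s_{i-1}) \leq \sum_r
\delta(y_r \mid t_{r-1})$, that is, $\sum_r \epsilon_r \leq e_i=1$. If
all $\epsilon_r$ were zero, then \eqref{eq:Zero} would give $Z_i=G$. So
$\epsilon_r=1$ for one index $r$, and the other forward defects vanish.
Put
\[ P:=\overline{X_{a_1} \cdots X_{a_{r-1}}}, \qquad X:=X_{a_r}, \qquad
Q:=\overline{X_{a_{r+1}} \cdots X_{a_l}}, \]
where an empty product is $\{1\}$. Then $PXQ$ is dense in $G$. Let
$Z':=\overline{t_{r-1}(F)}$ and $Z'':=\overline{t_r(F)}$. By
\eqref{eq:Zero} and \eqref{eq:Balance},
\[ Z'=\overline{Z_{i-1}P}, \qquad Z_i=\overline{Z''Q}, \qquad
\dim Z'=\dim Z''+1-\epsilon'_r. \]
In particular $Z'' \subseteq Z_i$, so $\dim Z'' \leq d$. Furthermore,
$y_r=t_{r-1}^{-1}t_r$ gives
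\[ \delta(t_r \mid t_{r-1})=\delta(y_r \mid t_{r-1})=\dim X-1. \]
It follows that
\begin{equation} \label{eq:Three}
\dim P \leq \dim Z' \leq d+1, \qquad \dim X \leq \dim Z''+1 \leq d+1,
\qquad \dim Q \leq d,
\end{equation}
and hence $n \leq \dim P+\dim X+\dim Q \leq 3d+2$.

Assume that $n=3d+2$. Then equality holds throughout \eqref{eq:Three}, so
$Z''=Z_i$ and $\epsilon'_r=0$. Thus $Z''Q \subseteq Z''$, and for $z \in
Z''$ a comparison of dimensions gives $Z''=zQ$. Consequently $QQ
\subseteq Q$, so $Qq=Q$ for all $q \in Q$, and $Q$ is a subgroup. Since
$\epsilon_r'=0$, \eqref{eq:Zero} yields $Z'=z\overline{QX^{-1}}$. Taking
inverses, we find $\dim \overline{XQ}=d+1$. But then $3d+2=n \leq \dim
P+\dim \overline{XQ}=2d+2$, so $d=0$ and $n=2$. This proves the first
statement.

Now assume that $X$ is a subgroup, and let $\rho:G \to G/X$ be the
quotient map. Since $\rho t_r=\rho t_{r-1}$, the rules \eqref{eq:Rules}
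give
\begin{align*}
d \geq \delta(t_r)&=\delta(\rho t_r)+\delta(t_r \mid \rho t_r)
\geq \delta(\rho t_{r-1})+\delta(t_r \mid t_{r-1}) \\
&=\dim \overline{\rho(Z')}+\dim X-1=\dim \overline{Z'X}-1.
\end{align*}
The set $Z'X$ contains a left translate of $PX$. Hence $n \leq \dim
\overline{PX}+\dim Q \leq 2d+1$.
\end{proof}

\begin{prop} \label{prop:Degenerate}
Suppose that $F$ is degenerate.
\begin{enumerate}
\item[(a)] If all $u_i$ are generating, then $k \leq 2c \leq 2n$.
\item[(b)] If all $u_i$ are dominant and $k \geq 3$, then $3k \leq 2n+1$.
\item[(c)] If all $u_i$ are dominant and all letters of $u_1 \cdots
u_{k-1}$ stand for subgroups, then $2k \leq n+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $e_i=0$, then $d_i>d_{i-1}$ by \eqref{eq:Zero} and
Lemma~\ref{lm:Growth}, and then $e'_i \geq 1$ by \eqref{eq:Balance}. So
$e_i+e'_i \geq 1$ for all $i$. Lemma~\ref{lm:Budget} with $j=k$ and with
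$j=0$ now gives $k \leq \sum_i e_i+\sum_i e'_i \leq 2c$.

(b) and (c). As $I_i$ is dense in $G$ and no $Z_j$ equals $G$,
\eqref{eq:Zero} shows that $e_i,e'_i \geq 1$ for all $i$. Hence, by
Lemma~\ref{lm:Budget},
\[ d_j \leq n-k \quad \text{for all } j. \]
If $2k \leq n+1$, then also $3k \leq 2n+1$, and we are done. So assume
that $2k-1>n$. Since $\sum_i e_i \leq n$, at least two of the $e_i$ equal
$1$, and we choose $i<k$ with $e_i=1$. In case (b) we have $n \geq k \geq
3$, so Lemma~\ref{lm:DefectOne} gives $n \leq 3(n-k)+1$. In case (c) it
gives $n \leq 2(n-k)+1$. These are the claimed inequalities.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We first turn $Y$ into a letter. Pick $g \in Y$ and adjoin to $A$ a new
letter $b$ with $X_b:=Y^{-1}g$. Then $1 \in X_b$ and
$\Lambda(X_b)=\Lambda(Y)$, and $x \mapsto (x,\mu_w(x)^{-1}g)$ is an
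isomorphism from $\mu_w^{-1}(Y)$ to the fibre $\mu_{wb}^{-1}(g)$. After
extending $u_1$ to the left and $u_k$ to the right, we have $wb=u_1
\cdots u_k$, with $b$ occurring only in $u_k$. By
Proposition~\ref{prop:Degenerate}, the fibre has no degenerate component.

Put $m:=n+1$ in case (a), and $m:=2$ in cases (b) and (c). The words $u_1
\cdots u_{m-1}$ and $v':=u_{m+1} \cdots u_k$ are dominant; in case (a)
this follows from Lemma~\ref{lm:Growth}. So $v:=u_1 \cdots u_m$ is as in
Proposition~\ref{prop:Etale}. By Lemma~\ref{lm:Cut}, every component of
the fibre belongs to the set $\mathcal{C}$ of
Proposition~\ref{prop:Count}. Hence there are exactly
$[\pi_1(G):\Lambda_{wb}]$ components, each of codimension $n$ in $X_w
\times X_b$. For the necessity in the last statement, take $Y$ to be a
point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Criterion}]
Clearly (1) implies (2). An irreducible word is generating, so (2)
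implies (3) by Lemma~\ref{lm:Pi1}. Assume (3). For a word $u$, the
smallest closed subgroup containing its varieties is connected. If its
dimension is maximal, then it contains all $X_a$, so $u$ is generating.
As $\pi_1(G)$ is finitely generated, we can achieve $\Lambda_u=\pi_1(G)$
by adding finitely many letters. By Theorem~\ref{thm:Main}(a), every word
$su^{2n+1}t$ is then irreducible.
\end{proof}

\section{Examples} \label{sec:Examples}

\subsection{Collections of subgroups}

Unipotent groups are contractible. Hence a generating collection of
unipotent subgroups has the irreducible control property if and only if
$G$ is simply connected. This covers the examples in $\SL_2(\CC)$ and in
the symplectic groups from \cite{Draisma22}, with no need to find a
birational word.

For the upper and lower unitriangular subgroups $X_1,X_2$ of
$\SL_2(\CC)$, Theorem~\ref{thm:Main}(c) says that three copies of the
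dominant word $121$ suffice. Two copies do not, since $12121$ is not
irreducible \cite{Draisma22}. For the images of $X_1,X_2$ in
$\PGL_2(\CC)$, every fibre of the word $(121)^3$ has exactly two
components.

The subtori $\{(t,t^2)\}$ and $\{(t^2,t)\}$ of $(\CC^*)^2$ are the
example in \cite{Draisma22} of a collection without irreducible words.
Their fundamental groups span a sublattice of index $3$ in $\ZZ^2$, which
accounts for the three components found there.

\subsection{Optimality for generating words}

We construct in every group an analogue of the cubic curve from
\S\ref{ssec:Cubic}. We use the following form of Bertini's theorem
\cite[Theorem 1.1]{Fulton81}. Let $O$ be a smooth irreducible variety,
and let $\phi$ be a morphism from $O$ to a projective space with
$n$-dimensional image. Then the pre-image $C$ of a general linear
subspace of codimension $n-1$ is irreducible, and $\pi_1(C) \to \pi_1(O)$
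is onto. By generic smoothness, $C$ is also smooth.

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}(a)]
Let $z_1,\ldots,z_n$ be the analytic coordinates near $1 \in G$ obtained
from linear coordinates on the Lie algebra via the exponential map. In
these coordinates, inversion is $z \mapsto -z$ and closed subgroups are
linear subspaces. Call $\psi \in \CC[G]$ {\em odd} if
$\psi(g^{-1})=-\psi(g)$ for all $g$. Regular functions realise all finite
jets at $1$. Taking odd parts, we find odd $\psi_1,\ldots,\psi_n$ with
\[ \psi_1 \equiv z_1, \qquad \psi_j \equiv z_j-z_1^{2j-1} \quad
(j=2,\ldots,n) \]
modulo terms of degree at least $2n$. Let $f_1,\ldots,f_m$ generate the
algebra of inversion-invariant regular functions, and let $\mathcal{L}$
be the linear span of the odd functions $\psi_j$ and $\psi_1f_i$. Let $O
\subseteq G$ be the complement of the common zero set of $\mathcal{L}$.
It contains a punctured Euclidean neighbourhood of $1$, since the
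$\psi_j$ are local coordinates. The morphism from $O$ to projective space
defined by $\mathcal{L}$ has $n$-dimensional image, since each $f_i$ is a
ratio of elements of $\mathcal{L}$.

Choose a general tuple $\theta \in \mathcal{L}^{n-1}$ that is close to
$(\psi_2,\ldots,\psi_n)$ in the Euclidean topology. Let $C$ be its zero
set in $O$, and let $X_a$ be the closure of $C$ in $G$. Then $C$ is a
smooth irreducible curve, and both maps $\pi_1(C) \to \pi_1(O) \to
\pi_1(G)$ are onto. So $\Lambda(X_a)=\pi_1(G)$. As $\mathcal{L}$ consists
of odd functions, $X_a=X_a^{-1}$.

By the implicit function theorem, the zero set of $\theta$ near $1$ is a
graph $z_j=\gamma_j(z_1)$, $j=2,\ldots,n$, through $1$. This graph lies
in $X_a$, so $1 \in X_a$. The Taylor coefficients of $\gamma_j$ of order
less than $2n$ are close to those of $z_1^{2j-1}$. Hence
$z_1,\gamma_2,\ldots,\gamma_n$ are linearly independent, and $X_a$ lies
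in no proper closed subgroup.

Now cut $w:=a^{2n}$ into its letters. Every component of $\mu_w^{-1}(1)$
has codimension $n$, hence dimension $n$. For degenerate components this
follows from Proposition~\ref{prop:Degenerate}(a), and for the others
from Lemma~\ref{lm:Budget}. But this fibre contains the $n$-dimensional
irreducible closed sets
\[ \{(x_1,x_1^{-1},\ldots,x_n,x_n^{-1})\} \quad \text{and} \quad
\{(x_1,\ldots,x_n,x_n^{-1},\ldots,x_1^{-1})\}, \qquad x_i \in X_a. \]
They are distinct for $n \geq 2$, so the fibre is reducible.
\end{proof}

\subsection{Optimality for birational words}

The proof of Lemma~\ref{lm:DefectOne} suggests looking for words of three
letters in which a single equation forces all factors into a small
subgroup.

\begin{lm} \label{lm:Trap}
Let $H \subseteq G$ be a closed connected subgroup of dimension $d \leq
n-2$, and let $u=123$ be a dominant word. Assume that $X_1=H$, that $X_3
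\subseteq H$, and that $D:=X_2 \cap H$ is irreducible of codimension one
in $X_2$. Then $u^{n-d}$ is not irreducible.
\end{lm}

\begin{proof}
Put $k:=n-d \geq 2$, and let $F_0$ be the set of points of $(X_1 \times D
\times X_3)^k$ with product $1$. In such a point, all coordinates but the
first can be chosen freely, and they determine the first. So $F_0$ is
irreducible of codimension $k+d=n$ in $X_{u^k}$. By
Proposition~\ref{prop:Count}(1), the fibre $\mu_{u^k}^{-1}(1)$ has a
component of codimension $n$ on which the product of the first three
coordinates is dominant. On $F_0$ that product stays in $H$. So this
component differs from $F_0$, and hence does not contain it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}(b)]
Let $N_3$ be the Heisenberg group, that is, $\CC^3$ with the product
\[ (a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'). \]
For $m=1,2$, let $N_m$ be the quotient that retains the first $m$
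coordinates; we still represent its elements by triples. Put $d:=\lceil
(n-1)/3 \rceil$, write $n-1=m_1+\cdots+m_d$ with $m_j \in \{1,2,3\}$, and
let $G:=\CC \times N_{m_1} \times \cdots \times N_{m_d}$. Define
\begin{align*}
X_1=H&:=\{(0;(x_j,0,0)_j)\},\\
X_2&:=\{(t;(y_j,ty_j,0)_j) \mid y_j=0 \text{ if } m_j=1\},\\
X_3&:=\{(0;(z_j,0,0)_j) \mid z_j=0 \text{ if } m_j \leq 2\}.
\end{align*}
The product of the three displayed elements is
\[ \bigl(t;(x_j+y_j+z_j,\ ty_j,\ tx_jy_j)_j\bigr). \]
From $t$ and the first $m_j$ entries of the $j$-th triple we recover the
$m_j$ free parameters with index $j$ as rational functions. So $u=123$ is
birational. Moreover, $X_2 \cap H$ is the irreducible divisor $t=0$ in
$X_2$. Lemma~\ref{lm:Trap} applies, and $n-d=\lfloor (2n+1)/3 \rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}(c)]
Put $d:=\lfloor n/2 \rfloor$ and $d':=n-1-d \leq d$. For $a \in \CC^d$
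let $\bar{a} \in \CC^{d'}$ consist of its first $d'$ entries. Let $G:=\CC
\times \CC^d \times \CC^{d'}$ with the product
\[ (t,a,c)(t',a',c')=(t+t',\,a+a',\,c+c'+t'\bar{a}), \]
and take the subgroups
\[ X_1=H:=\{(0,x,0)\}, \quad X_2:=\{(t,0,0)\}, \quad
X_3:=\{(0,z,0) \mid z_j=0 \text{ for } j>d'\}. \]
The product of the three displayed elements is $(t,x+z,t\bar{x})$, so
$u=123$ is birational. As $X_2 \cap H=\{1\}$, Lemma~\ref{lm:Trap}
applies, and $n-d=\lfloor (n+1)/2 \rfloor$.
\end{proof}

\subsection{One-parameter subgroups in general algebraic groups}

To extend \S\ref{ssec:Wronski} to all groups, we replace the Wronskians
by Borel's fixed point theorem. As in \cite{Draisma22}, we start from the
big Bruhat cell and split solvable groups into one-parameter subgroups.

\begin{lm} \label{lm:Solvable}
A connected solvable linear algebraic group $S$ has one-parameter
subgroups $H_1,\ldots,H_r$ such that multiplication $H_r \times \cdots
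\times H_1 \to S$ is an isomorphism of varieties. Any given unipotent
one-parameter subgroup of $S$ can serve as $H_1$.
\end{lm}

\begin{proof}
We have $S=T \ltimes N$, where $N$ is unipotent and $T$ is a product of
copies of $\CC^*$ \cite[Theorem III.10.6]{Borel91}. So it suffices to
treat $N$. In a nilpotent Lie algebra, every proper subalgebra is an
ideal of codimension one in a larger subalgebra. Hence any one-parameter
subgroup $H_1$ of $N$ starts a chain $H_1=N_1 \subset N_2 \subset \cdots
\subset N$ of closed subgroups, each normal of codimension one in the
next. If $H_i \subseteq N_i$ is a one-parameter subgroup not contained in
$N_{i-1}$, then $N_i=H_i \ltimes N_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Any}]
{\em The upper bound.} If $G$ is solvable, then Lemma~\ref{lm:Solvable}
gives a word $u=(1,\ldots,n)$ such that $\mu_u$ is an isomorphism. Then
$\mu_{sut}^{-1}(Y) \cong X_s \times X_t \times Y$ is irreducible for
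every irreducible closed $Y$.

Suppose that $G$ is not solvable. Write $G=L \ltimes R$, with $R$ the
unipotent radical and $L$ reductive \cite{Mostow56}. Let $B_L$ be a Borel
subgroup of $L$, and let $U_-$ be the unipotent radical of an opposite
one. Then $B:=B_LR$ is a Borel subgroup of $G$, and $G/B=L/B_L$. By the
Bruhat decomposition \cite[\S IV.14]{Borel91}, multiplication identifies
$U_- \times B$ with an open subset $\Omega$ of $G$.

Let $H \subseteq B_L$ be the one-parameter subgroup through a regular
unipotent element of $L$. Such an element lies in only one Borel subgroup
of $L$ \cite[\S3]{Steinberg65}, so the base point is the only fixed point
of $H$ in $G/B$. By Borel's fixed point theorem \cite[Theorem
III.10.4]{Borel91}, the closure of any $H$-orbit in $G/B$ contains a
fixed point, and hence contains the base point. So every $H$-orbit meets
the open neighbourhood $\Omega/B$ of the base point. In other words,
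\begin{equation} \label{eq:Cover}
G=H\Omega.
\end{equation}

Apply Lemma~\ref{lm:Solvable} to $U_-$ and to $B$, with $H$ as the last
factor of $B$. With $l:=\dim U_-$ and $X_1:=H$, we obtain one-parameter
subgroups such that multiplication gives isomorphisms
\[ X_2 \times \cdots \times X_{l+1} \cong U_-, \qquad
X_{l+2} \times \cdots \times X_n \times X_1 \cong B. \]
For $u=(1,2,\ldots,n,1)$ this identifies $X_u$ with $H \times \Omega$.
For any words $s,t$, the map
\begin{align*}
X_{sut} &\to X_s \times H \times X_t \times G, \\
(x,h,\omega,x') &\mapsto (x,h,x',\mu_s(x)h\omega\mu_t(x'))
\end{align*}
is an open immersion. It identifies $\mu_{sut}^{-1}(Y)$ with an open
subset of the irreducible variety $X_s \times H \times X_t \times Y$.
This subset is nonempty by \eqref{eq:Cover}, so it is irreducible.

{\em The lower bound.} An irreducible word $w$ in one-parameter subgroups
is dominant, so it has length at least $n$. Suppose that its length is
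exactly $n$; we show that $G$ is solvable. The map $\mu_w$ is surjective,
and its fibres over some dense open $O \subseteq G$ are finite. Given $g
\in G$, choose a closed irreducible curve $C \subseteq G$ through $g$
that meets $O$. The irreducible variety $\mu_w^{-1}(C)$ has the
one-dimensional open subset $\mu_w^{-1}(C \cap O)$, so it is a curve. The
fibre $\mu_w^{-1}(g)$ is a proper closed irreducible subset of this
curve, hence a point. Thus $\mu_w$ is bijective, and it is an isomorphism
by Zariski's main theorem.

So $G$ is, as a variety, a product of copies of $\CC$ and $\CC^*$, and
therefore $\pi_3(G)=0$. By Lemma~\ref{lm:Solvable}, the solvable radical
$S$ of $G$ is such a product too, so $\pi_2(S)=0$. The homotopy sequence
of the fibration $G \to G/S$ now gives $\pi_3(G/S)=0$. But the third
homotopy group of a connected semisimple complex group is free abelian,
of rank equal to the number of simple factors \cite{Bott56}. Hence $G=S$.
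\end{proof}

\end{document}
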